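# The Green matrix of a fractional-parabolic system from one stationary Neumann series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Kochubei's theorem on the Green matrix of a time-fractional system with Hölder coefficients, including his constant-coefficient estimates and his uniqueness theorem. We construct the resolvent kernel of the spatial operator by a geometric series and invert the Laplace transform with one contour estimate. The proof uses no asymptotics of special functions, no space-time iteration, and no existence or regularity theorem for partial differential equations. It also needs less than parabolicity.

## 1. The result

Let $0<\alpha<1$, $m=2b$ and $D=-i\partial_x$. Consider

$$
\partial_t I^{1-\alpha}(u-u_0)=Au+f\quad\text{on }(0,T]\times\mathbb R^n,\qquad u(0)=u_0. \tag{1}
$$

Here $I^a$ is convolution in time with $t^{a-1}/\Gamma(a)$, so the left side is the Caputo–Dzhrbashyan derivative. The operator $A=\sum_{|\beta|\le m}a_\beta(x)D^\beta$ has bounded $N\times N$ matrix coefficients, globally Hölder with exponent $\gamma\in(0,1]$. Its principal part is $A_0$. We assume that, for some $\theta\in(\alpha\pi/2,\pi)$,

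$$
|(\lambda-A_0(y,\eta))^{-1}|\le \frac{M}{|\lambda|+|\eta|^m}
\qquad(y,\eta\in\mathbb R^n,\ \lambda\neq0,\ |\arg\lambda|\le\theta). \tag{H}
$$

Kochubei [1] assumes strong parabolicity, $\operatorname{Re}\langle A_0(y,\eta)v,v\rangle\le-\delta|\eta|^m|v|^2$. This gives $|(\lambda-A_0)v|\ge(\operatorname{Re}\lambda+\delta|\eta|^m)|v|$, and hence (H) with any $\theta\in(\alpha\pi/2,\pi/2)$. By homogeneity and Cramer's rule, (H) also holds for all uniformly Petrovsky-parabolic systems. It holds for some nonparabolic operators too, such as $i\Delta$.

A *classical solution* of (1) is $C^m$ in $x$ for $t>0$ and continuous in $t\in[0,T]$ for each $x$, and $I^{1-\alpha}u$ is $C^1$ in $t\in(0,T]$. It is *uniform* if the continuity and differentiability in $t$ are uniform in $x$. A *Green matrix* is a pair $(Z,Y)$ such that

$$
u(t,x)=\int Z(t,x;\xi)u_0(\xi)\,d\xi+\int_0^t\!\!\int Y(s,x;\xi)f(t-s,\xi)\,d\xi\,ds \tag{2}
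$$

is a classical solution whenever $u_0$ and $f$ are bounded, continuous, and locally Hölder in $x$, uniformly in $t$.

For a distance $r$ and a real number $d$, put

$$
\tau=t^{\alpha/m},\qquad \rho=(r/\tau)^{m/(m-\alpha)},\qquad B_d=\tau^{-d}h_d(r/\tau)e^{-\sigma\rho},
$$

where $\sigma>0$ is a constant and

$$
h_d(s)=\begin{cases}1,&d<0,\\ 1+\log^+(1/s),&d=0,\\ s^{-d},&d>0.\end{cases}
$$

Whenever a derivative $D^\beta$ is estimated, $d$ means $n+|\beta|-m$. All Hölder norms include the supremum norms.

**Theorem.** *Assume* (H).

**(A)** *The kernels $Z^0(t,z;y)$, $Y^0(t,z;y)$ of the frozen operator $A_0(y,D)$ are smooth in $t>0$, $z\ne0$. For all $\beta$ and all $t>0$, with $r=|z|$,*

$$
|D^\beta Z^0|\le Ct^{-\alpha}B_d,\qquad |D^\beta Y^0|\le Ct^{-1}B_d,\qquad |\partial_tD^\beta Z^0|\le Ct^{-\alpha-1}B_d.
$$

*When $d=0$, the logarithm can be omitted for $Y^0$, and also for $Z^0$ if $n=1$. The constants depend only on $\alpha,m,n,N,\beta,\theta,M$ and the size of the coefficients.*

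**(B)** *There is a Green matrix*

$$
Z=Z^0(t,x-\xi;\xi)+V_Z,\qquad Y=Y^0(t,x-\xi;\xi)+V_Y
$$

*such that, for $0<t\le T$, $r=|x-\xi|>0$ and $|\beta|<m$,*

$$
|D_x^\beta V_Z|\le Ct^{-\alpha}B_{d-\gamma},\qquad |D_x^\beta V_Y|\le Ct^{-1}B_{d-\gamma}.
$$

*For $|\beta|=m$ the same holds with any $\gamma'\in(0,\gamma)$ in place of $\gamma$.*

**(C)** *Let $0<\nu'<\nu<\gamma$. Suppose that $u_0\in C^\nu$, and that $f(t)$ is bounded in $C^\nu$ and continuous in $t$ in the supremum norm. Then* (2) *is a uniform classical solution, and*

$$
\|u(t)\|_{C^{m+\nu'}}\le C\Big(t^{-\alpha}\|u_0\|_{C^\nu}+\sup_s\|f(s)\|_{C^\nu}\Big).
$$

*If $u_0\in C^{m+\nu}$, the term $t^{-\alpha}\|u_0\|_{C^\nu}$ can be replaced by $\|u_0\|_{C^{m+\nu}}$.*

**(D)** *A classical solution with $u_0=0$, $f=0$ and bounded $x$-derivatives of orders $0,\dots,m$ vanishes.*

Parts (B) and (C) give the main theorem of [1], its Theorem 2. Parts (A) and (D) give its Theorems 1 and 3. Three endpoint assertions in [1] are false if read literally: two concern $t=0$, and one concerns $x\to\xi$ when $d=0$. Section 6 gives counterexamples to these and derives all the remaining printed estimates.

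### Previous work and what is new

To my knowledge, [1] contains the only proof of this theorem for systems. For frozen coefficients it uses subordination, asymptotics of Wright and matrix Mittag-Leffler functions, and Eidelman's estimates for parabolic and elliptic systems [4]. For variable coefficients it solves two singular space-time Volterra equations. The iteration and the analysis of the potentials are referred to Eidelman–Kochubei [2] and to [3].

Later work [5, 6] estimates scalar fractional kernels by subordinating known heat kernels. For the present systems, that route would import the classical space-time Levi construction. A parametrix in the Laplace variable is used in [7] for smooth real scalar symbols.

The contribution here is a complete proof with the following simplifications.

- One stationary geometric series replaces both Volterra equations.
- One convolution inequality covers all dimensions, including the logarithmic cases.
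- One contour estimate replaces all special-function asymptotics.
- The equation is verified algebraically, so no singular potential is differentiated in time.

The proof also weakens strong parabolicity, which [1] uses for its full range of results, to (H). In (D) it removes the Hölder and uniformity assumptions.

The ingredients are classical. They are Levi's freezing of coefficients, ellipticity with a parameter [8], shifting the Fourier contour [4], a Calderón-type reproducing formula, and Hankel contours for solution operators [9]. The angle $\alpha\pi/2$ is familiar from fractional ordinary differential systems [10]. The uniqueness proof adapts the freezing argument of [1, §7] and Lyubich's local Laplace transform [11]. Every estimate we need is proved below.

We write $\lesssim$ for an inequality with a constant independent of the spectral, time and space variables. The positive constants $c,\sigma$ in exponentials may decrease finitely many times.

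## 2. Two elementary estimates

For $\kappa>0$ define

$$
\Omega_d^c(r)=\int_\kappa^\infty \ell^{d}e^{-c\ell r}\,\frac{d\ell}{\ell}.
$$

We also regard this as a radial function on $\mathbb R^n$, and usually omit $c$. For $\varepsilon\ge0$ the definition gives

$$
\Omega_{d-\varepsilon}\le\kappa^{-\varepsilon}\Omega_d,\qquad r^\varepsilon\Omega_d\lesssim\Omega_{d-\varepsilon},\qquad \int_{\mathbb R^n}\Omega_d\lesssim\kappa^{d-n}\quad(d<n). \tag{3}
$$

Moreover,

$$
\Omega_d(r)\lesssim\kappa^dh_d(\kappa r)e^{-c\kappa r}. \tag{4}
$$

To see this, first extract the factor $e^{-c\kappa r/2}$. Then drop the remaining exponential if $d<0$, extend the integral to $0$ if $d>0$, and split it at $1/r$ if $d=0$. Note that $\kappa^dh_d(\kappa r)$ is nonincreasing in $\kappa$.

**Lemma 1.** *If $d,d'<n$, then $\Omega_d^{2c}*\Omega_{d'}^c\le C\,\Omega_{d+d'-n}^c$, with the same $c$ on both sides and $C$ independent of $\kappa$.*

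*Proof.* Let $\ell_-$ and $\ell_+$ be the smaller and the larger of $\ell,\ell'$. Then

$$
2\ell|z-y|+\ell'|y|\ge\ell_-|z|+(2\ell-\ell_-)|z-y|+(\ell'-\ell_-)|y|.
$$

The last two coefficients are nonnegative, and one of them is at least $\ell_+/2$. Hence

$$
\int e^{-2c\ell|z-y|-c\ell'|y|}\,dy\le C\ell_+^{-n}e^{-c\ell_-|z|}.
$$

Multiply by $\ell^{d-1}\ell'^{\,d'-1}$ and integrate, first in the larger variable. ∎

Fix $\varphi\in(\pi/2,\pi)$ with $\alpha\varphi<\theta$. Let $S_q=\{|p|\ge q,\ |\arg p|\le\varphi\}$, with boundary oriented upward. Let $\omega\ge0$, and suppose that $F$ is holomorphic near $S_q$ and polynomially bounded there for every $q>\omega$. Set

$$
\mathcal L^{-1}F(t)=\frac1{2\pi i}\int_{\partial S_q}e^{pt}F(p)\,dp.
$$

This is independent of $q$ and smooth in $t>0$.

If $F=O(|p|^{-a})$ with $a>0$, the Laplace transform of $\mathcal L^{-1}F$ at a real point $p_0>q$ is $F(p_0)$. Indeed, Fubini's theorem turns it into Cauchy's integral $\frac1{2\pi i}\int_{\partial S_q}F(p)(p_0-p)^{-1}dp$. In particular, $\mathcal L^{-1}[p^{-a}]=t^{a-1}/\Gamma(a)$.

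**Lemma 2.** *Write $\kappa=|p|^{\alpha/m}$. Suppose that $|F(p)|\le|p|^{-a}W(\kappa)e^{-c\kappa r}$, where $a\in\mathbb R$, $r\ge0$ and $W$ is nonincreasing. Then*

$$
|\mathcal L^{-1}F(t)|\lesssim t^{a-1}W(1/\tau)\,e^{2\omega t-\sigma\rho}.
$$

*In particular, by* (4), *the bound $|F|\lesssim|p|^{-a}\Omega_d(r)$ implies $|\mathcal L^{-1}F|\lesssim t^{a-1}e^{2\omega t}B_d$.*

*Proof.* Take $q=\omega+(1+\sigma\rho)/t$. On $\partial S_q$ we have

$$
\kappa\ge1/\tau,\qquad \kappa r\ge(\sigma\rho)^{\alpha/m}r/\tau=\sigma^{\alpha/m}\rho.
$$

Since $qt\ge1$ and $\cos\varphi<0$, the substitution $w=pt$ gives

$$
\int_{\partial S_q}|e^{pt}||p|^{-a}|dp|\lesssim t^{a-1}e^{2qt}=t^{a-1}e^{2+2\omega t+2\sigma\rho}.
$$

Choose $\sigma$ so small that $c\sigma^{\alpha/m}\ge3\sigma$. ∎

## 3. Frozen coefficients

For $|\arg\mu|\le\theta$ and $\ell=|\mu|^{1/m}>0$, let $Q_j(\mu,z;y)$ be the inverse Fourier transform of $(\mu-A_0(y,\eta))^{-j}$. On kernels with arguments $(z;y)$, derivatives always act on $z$. We claim that

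$$
|D^\beta Q_j(\mu,z;y)|\lesssim\ell^{\,n+|\beta|-mj}e^{-c\ell|z|}\qquad\text{if }mj>n+|\beta|. \tag{5}
$$

For $|\zeta|\le c\ell$ and $c\le1$,

$$
|A_0(y,\eta+i\zeta)-A_0(y,\eta)|\le Cc(\ell^m+|\eta|^m).
$$

For small $c$, the bound (H) therefore persists at $\eta+i\zeta$, with $2M$ in place of $M$. Shift the absolutely convergent Fourier integral by $i\zeta$, where $\zeta=c\ell z/|z|$. This produces the factor $e^{-c\ell|z|}$, and scaling $\eta$ by $\ell$ proves (5). By the resolvent identity, the difference of the kernels at $y$ and $y'$ obeys (5) with an extra factor $|y-y'|^\gamma$.

We now express the first power of the resolvent through high powers. Let $|\arg\lambda|<\theta$ and $\kappa=|\lambda|^{1/m}>0$. Take an integer $k$ with $mk>n+1$. For $s\ge1$ put

$$
\mu=s^m\lambda,\quad \ell=s\kappa,\quad J_s=(\mu-\lambda)^kQ_k(\mu),\quad E_s=mk\,\mu(\mu-\lambda)^{k-1}Q_{k+1}(\mu).
$$

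By (5),

$$
|J_s(z;y)|\lesssim\ell^ne^{-c\ell|z|},\qquad |D^\beta E_s(z;y)|\lesssim\ell^{d}e^{-c\ell|z|}. \tag{6}
$$

This holds for $|\beta|\le m+1$, and for any prescribed $\beta$ if $k$ is large. Differences in $y$ again gain the factor $|y-y'|^\gamma$.

Differentiating the Fourier transform $\widehat J_s=(\mu-\lambda)^k(\mu-A_0)^{-k}$ gives $s\partial_s\widehat J_s=(\lambda-A_0)\widehat E_s$. Since $J_1=0$,

$$
(\lambda-A_0(y,D))\int_1^LE_s\,\frac{ds}s=J_L,\qquad \int J_L(z;y)\,dz=(1-L^{-m})^kI. \tag{7}
$$

The integral $E=\int_1^\infty E_s\,ds/s$ converges in $L^1(dz)$ by (6). As $\widehat J_L\to I$ pointwise, we get $\widehat E=(\lambda-A_0(y,\eta))^{-1}$. Thus $E$ does not depend on $k$. It is smooth for $z\neq0$, and

$$
|D^\beta E(\lambda,z;y)|\lesssim\Omega_d(z)\qquad\text{for every }\beta. \tag{8}
$$

**Proof of (A).** Set

$$
Z^0=\mathcal L^{-1}[p^{\alpha-1}E(p^\alpha)],\qquad Y^0=\mathcal L^{-1}[E(p^\alpha)].
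$$

These are the kernels of [1]. Indeed, expanding $(p^\alpha-A_0)^{-1}$ on a large contour shows that their Fourier transforms are the Mittag-Leffler series

$$
\sum_{j\ge0}\frac{t^{\alpha j}A_0^j}{\Gamma(1+\alpha j)},\qquad \sum_{j\ge0}\frac{t^{\alpha j+\alpha-1}A_0^j}{\Gamma(\alpha+\alpha j)}.
$$

A time derivative multiplies the integrand by $p$. So (8) gives smoothness, and Lemma 2 with $\omega=0$ and $a=1-\alpha,\ 0,\ -\alpha$ gives the three estimates.

Now let $d=0$. Taking Fourier transforms shows that $\partial_\lambda E=-Q_2(\lambda)$. Integration by parts in $p$ therefore gives

$$
tD^\beta Y^0=\mathcal L^{-1}[\alpha p^{\alpha-1}D^\beta Q_2(p^\alpha)].
$$

By (5), the bracket is $O(|p|^{-1}e^{-c\kappa r})$. Hence $|D^\beta Y^0|\lesssim t^{-1}e^{-\sigma\rho}$.

If also $n=1$, then $\beta=m-1$ and $A_0=a_m(y)D^m$. Letting $\lambda\to0$ in (H) gives $|a_m^{-1}|\le M$. For $z\ne0$,

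$$
|D^mE|=|\lambda a_m^{-1}E|\lesssim\kappa e^{-c\kappa|z|}.
$$

Integrating from $\pm\infty$ gives $|D^{m-1}E|\lesssim e^{-c\kappa|z|}$. Lemma 2 then removes the logarithm for $Z^0$. ∎

## 4. The resolvent of $A$

From now on $\kappa\ge1$ and $0<\nu'<\nu<\gamma$. We suppress $\lambda$, and use the same letter for a kernel and its integral operator. Define

$$
Pg(x)=\int E(x-y;y)g(y)\,dy,
$$

$$
K_s(x,y)=[A(x,D)-A_0(y,D)]E_s(x-y;y),\qquad K=\int_1^\infty K_s\,\frac{ds}s.
$$

The leading coefficients in the bracket are $O(|x-y|^\gamma)$. In (6), a lower-order derivative gains a factor $\ell^{-1}\le\ell^{-\gamma}$. Consequently

$$
|K_s(x,y)|\lesssim\ell^{\,n-\gamma}e^{-c\ell|x-y|},\qquad |K(x,y)|\lesssim\Omega_{n-\gamma}(x-y). \tag{9}
$$

To treat local and global Hölder conditions together, put, for Borel $g$,

$$
\|g\|_{\nu,U}=\sup_{\mathbb R^n}|g|+\sup_{x\in U,\ y\in\mathbb R^n\setminus\{x\}}\frac{|g(x)-g(y)|}{|x-y|^\nu}.
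$$

**Lemma 3.** *Let $U$ be an open ball or $\mathbb R^n$, and let $\|g\|_{\nu,U}<\infty$. Then*

$$
\|Pg\|_{C^{m+\nu'}(U)}\lesssim\kappa^{\nu'-\nu}\|g\|_{\nu,U},\qquad (\lambda-A)Pg=g-Kg\ \text{ in }U.
$$

*The constant is independent of $U$. Derivatives of order less than $m$ may be taken under the integral defining $Pg$.*

*Proof.* Define $P_s$ with $E_s$ in place of $E$. Then $|P_sg|\lesssim\ell^{-m}\sup|g|$. For $1\le|\beta|\le m+1$, the function $D^\beta E_s(\cdot\,;x)$ has integral zero, so

$$
D^\beta P_sg(x)=\int\big[D^\beta E_s(x-y;y)g(y)-D^\beta E_s(x-y;x)g(x)\big]\,dy.
$$

By (6) and its version for differences, the integrand is at most $C\ell^d|x-y|^\nu e^{-c\ell|x-y|}\|g\|_{\nu,\{x\}}$. Thus

$$
|D^\beta P_sg(x)|\lesssim\|g\|_{\nu,\{x\}}\begin{cases}\ell^{-\nu},&|\beta|\le m,\\ \ell^{1-\nu},&|\beta|=m+1.\end{cases} \tag{10}
$$

The mean value theorem and the inequality $\min(1,\ell h)\le(\ell h)^{\nu'}$ give

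$$
\|P_sg\|_{C^{m+\nu'}(U)}\lesssim\ell^{\nu'-\nu}\|g\|_{\nu,U}.
$$

Hence $Pg=\int_1^\infty P_sg\,ds/s$ converges in $C^{m+\nu'}(U)$, with the stated bound. For $|\beta|<m$ the function $\Omega_d$ is integrable, and Fubini's theorem gives the last assertion.

By (7),

$$
(\lambda-A)\int_1^LP_sg(x)\,\frac{ds}s=\int J_L(x-y;y)g(y)\,dy-\int_1^LK_sg(x)\,\frac{ds}s.
$$

The same subtraction shows that the first term on the right is $(1-L^{-m})^kg(x)+O(L^{-\nu})$ for $x\in U$. Let $L\to\infty$, using (9). ∎

**Lemma 4.** *There is $\kappa_0\ge1$, independent of $\nu$, such that for $\kappa>\kappa_0$ the series of iterated kernels $\Phi=\sum_{j\ge1}K^j$ converges off the diagonal. It satisfies $\Phi=K+K\Phi$ and*

$$
|\Phi(x,y)|\lesssim\Omega_{n-\gamma}(x-y), \tag{11}
$$

$$
|\Phi(x,y)-\Phi(x',y)|\lesssim|x-x'|^\nu\big[\Omega_{n-\gamma+\nu}(x-y)+\Omega_{n-\gamma+\nu}(x'-y)\big]. \tag{12}
$$

*Proof.* Fix $c$ so that $|K|\le C_1\Omega^{2c}_{n-\gamma}$. By Lemma 1 and (3),

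$$
\Omega^{2c}_{n-\gamma}*\Omega^c_{n-\gamma}\le C\kappa^{-\gamma}\Omega^c_{n-\gamma}.
$$

Induction gives $|K^j|\le C_1(C_2\kappa^{-\gamma})^{j-1}\Omega^c_{n-\gamma}$. Choose $\kappa_0$ with $C_2\kappa_0^{-\gamma}\le\frac12$. This proves convergence, the identity and (11).

Next let $h=|x-x'|$. We have

$$
|K_s(x,y)-K_s(x',y)|\lesssim(\ell h)^\nu\ell^{\,n-\gamma}\big(e^{-c\ell|x-y|}+e^{-c\ell|x'-y|}\big).
$$

For $\ell h\ge1$ this follows from (9). For $\ell h\le1$, the increment of the coefficients contributes $h^\gamma\ell^n=(\ell h)^\gamma\ell^{n-\gamma}$ times the exponential. The increment of the derivatives of $E_s$ contributes $(\ell h)\ell^{n-\gamma}$ times the exponential, by the mean value theorem and (6).

Integrating in $s$ proves (12) for $K$. It then holds for $\Phi=K+K\Phi$, because $\Omega_{n-\gamma+\nu}*\Omega_{n-\gamma}\lesssim\Omega_{n-\gamma+\nu}$. ∎

Define

$$
V(x,\xi)=\int E(x-y;y)\Phi(y,\xi)\,dy,\qquad R(x,\xi)=E(x-\xi;\xi)+V(x,\xi).
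$$

As operators on bounded functions, $R=P(I+\Phi)$.

**Proposition 5.** *After enlarging $\kappa_0$, the following hold for $\kappa>\kappa_0$ and $|\arg\lambda|<\theta$.*

(a) *$V$ is $C^m$ in $x\ne\xi$. With $r=|x-\xi|$ and any $\gamma'\in(0,\gamma)$,*

$$
|D_x^\beta V|\lesssim\Omega_{d-\gamma}(r)\quad(|\beta|<m),\qquad |D_x^\beta V|\lesssim r^{\gamma'-n}e^{-c\kappa r}\quad(|\beta|=m).
$$

*In particular, $\int|R(x,\xi)|\,d\xi\lesssim|\lambda|^{-1}$.*

(b) *For $g$ and $U$ as in Lemma 3, $(\lambda-A)Rg=g$ in $U$, and $\|Rg\|_{C^{m+\nu'}(U)}\lesssim\kappa^{\nu'-\nu}\|g\|_{\nu,U}$.*

(c) *$R(\lambda-A)v=v$ for every $v$ with bounded continuous derivatives of orders $0,\dots,m$.*

*Proof.* (a) Fix $x\ne\xi$, and let $U$ be the ball of radius $r/4$ about $x$. Write $\Phi(\cdot,\xi)=g+g_1$, where $g$ is its restriction to $\{|y-x|<r/2\}$, extended by zero. By (11) and (12),

$$
\|g\|_{\nu,U}\lesssim(1+r^{-\nu})\,\Omega_{n-\gamma+\nu}(r). \tag{13}
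$$

Lemma 3 therefore applies to $Pg$. The function $g_1$ is integrable and vanishes near $\overline U$, so $Pg_1$ can be differentiated under the integral in $U$ to any order. Hence $V(\cdot,\xi)\in C^m(U)$. For $|\beta|<m$ we obtain

$$
|D^\beta_xV|\lesssim\Omega_d*\Omega_{n-\gamma}\lesssim\Omega_{d-\gamma}.
$$

For $|\beta|=m$, Lemma 3 bounds $|D^\beta Pg(x)|$ by the right side of (13). The same bound holds for $Pg_1$. Indeed, $\Omega_n(z)\lesssim r^{-\nu}\Omega_{n-\nu}(z)$ for $|z|\ge r/2$ by (3), so

$$
|D^\beta Pg_1(x)|\lesssim r^{-\nu}(\Omega_{n-\nu}*\Omega_{n-\gamma})(x-\xi)\lesssim r^{-\nu}\Omega_{n-\gamma-\nu}(r).
$$

Since $n-\gamma+\nu>0$ and $\kappa\ge1$, (4) bounds the right side of (13) by $Cr^{\gamma-2\nu-n}e^{-c\kappa r}$. Take $2\nu=\gamma-\gamma'$. Finally, $|R|\lesssim\Omega_{n-m}$, whose integral is $O(\kappa^{-m})$.

(b) By (11), (12) and (3), $\|\Phi g\|_{\nu,\mathbb R^n}\lesssim\sup|g|$. Apply Lemma 3 to $g+\Phi g$, and use $(I-K)(I+\Phi)=I$.

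(c) By mollification and dominated convergence, we may assume that $v$ is smooth with all derivatives bounded. By (b), $w=v-R(\lambda-A)v$ lies in $C^{m+\nu'}(\mathbb R^n)$ and satisfies $(\lambda-A)w=0$.

Fix $x_0$ and put $g=(A-A_0(x_0,D))w$. This function is bounded and Hölder. Its leading coefficients vanish at $x_0$, and the derivatives of $w$ of order less than $m$ are Lipschitz. Therefore

$$
\|g\|_{\gamma/2,\{x_0\}}\lesssim\|w\|_{C^m}.
$$

We have $(\lambda-A_0(x_0,D))w=g$, so the Fourier transform of tempered distributions gives $w=E(\cdot\,;x_0)*g$. This is the potential $Pg$ for the constant-coefficient operator $A_0(x_0,D)$. Integrating (10) at $x_0$, with exponent $\gamma/2$, gives

$$
|D^\beta w(x_0)|\lesssim\kappa^{-\gamma/2}\|w\|_{C^m}\qquad(|\beta|\le m).
$$

Take the supremum over $x_0$. If $\kappa_0$ is large, then $w=0$. ∎

The kernels and potentials above are holomorphic in $\lambda$, since their defining integrals and series converge locally uniformly in $\lambda$. So are the $x$-derivatives we have estimated, by Vitali's theorem applied to difference quotients. The same bounds allow these derivatives to pass through $\mathcal L^{-1}$.

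## 5. The Cauchy problem

Put $\omega=\kappa_0^{m/\alpha}\ge1$ and define

$$
Z=\mathcal L^{-1}[p^{\alpha-1}R(p^\alpha)],\qquad Y=\mathcal L^{-1}[R(p^\alpha)].
$$

**Proof of (B).** The remainders $V_Z,V_Y$ are given by the same formulas with $V$ in place of $R$. Their estimates follow at once from Proposition 5(a) and Lemma 2. It remains to show that (2) solves (1).

By Fubini's theorem, the defining formulas also hold for the operators $Z(t),Y(t)$ applied to a bounded function. Put $\varepsilon=\alpha(\nu-\nu')/m$. Proposition 5(a), (b) and Lemma 2 with $r=0$ give

$$
\begin{aligned}
\sup|Y(t)g|&\lesssim t^{\alpha-1}e^{2\omega t}\sup|g|,\\
\|Y(t)g\|_{C^{m+\nu'}(U)}&\lesssim t^{\varepsilon-1}e^{2\omega t}\|g\|_{\nu,U},\\
\|Z(t)g\|_{C^{m+\nu'}(U)}&\lesssim t^{\varepsilon-\alpha}e^{2\omega t}\|g\|_{\nu,U},\\
\sup_U|Z(t)g-g|&\lesssim t^{\varepsilon}e^{2\omega t}\|g\|_{\nu,U}.
\end{aligned} \tag{14}
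$$

The last line uses the identity $p^{\alpha-1}Rg=p^{-1}g+p^{-1}ARg$ in $U$.

Let $u_0,f$ be as in the definition of a Green matrix, and set $f(t)=f(T)$ for $t>T$. Given a ball $U$, choose $\nu$ so that $\|u_0\|_{\nu,U}$ and $\sup_t\|f(t)\|_{\nu,U}$ are finite. Formula (2) reads

$$
u(t)=Z(t)u_0+\int_0^tY(s)f(t-s)\,ds.
$$

The first line of (14) says that $\int|Y(s,x;\xi)|\,d\xi\lesssim s^{\alpha-1}e^{2\omega s}$. By dominated convergence, the integral term is continuous in $t\ge0$ for each $x$. The term $Z(t)u_0$ is continuous in the supremum norm for $t>0$, by its contour formula. It tends to $u_0$ on $U$ as $t\to0$, by the last line of (14).

Since $s^{\varepsilon-1}$ is integrable at $0$, the middle lines of (14) give

$$
\|u(t)\|_{C^{m+\nu'}(U)}\le Ct^{-\alpha}e^{3\omega t}.
$$

By the Arzelà–Ascoli theorem, this bound and the pointwise continuity of $u$ imply that every $D^\beta u$, $|\beta|\le m$, is continuous for $t>0$.

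We may therefore take Laplace transforms, denoted by a tilde, at real $p>3\omega$, and commute them with $A$. Fubini's theorem gives

$$
\tilde u=R(p^\alpha)(p^{\alpha-1}u_0+\tilde f).
$$

By Proposition 5(b), $(p^\alpha-A)\tilde u=p^{\alpha-1}u_0+\tilde f$ in $U$. Equivalently,

$$
p^{\alpha-1}(\tilde u-u_0/p)=p^{-1}(A\tilde u+\tilde f).
$$

Uniqueness of the Laplace transform yields

$$
I^{1-\alpha}(u-u_0)(t)=\int_0^t(Au+f)(s)\,ds. \tag{15}
$$

The integrand is continuous for $s>0$, and $U$ was arbitrary. So $u$ is a classical solution. ∎

**Proof of (C).** Take $U=\mathbb R^n$. The stated bound follows from (14). The continuity argument above now works in the supremum norm, on all of $[0,T]$. Interpolation with the $C^{m+\nu'}$ bound shows that $Au+f$ is continuous in that norm on $(0,T]$. Thus (15) is differentiable uniformly in $x$.

If $u_0\in C^{m+\nu}$, then $Au_0\in C^\nu$. Proposition 5(c) gives

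$$
p^{\alpha-1}Ru_0=p^{-1}u_0+p^{-1}RAu_0.
$$

By Proposition 5(b) and Lemma 2, $\|Z(t)u_0-u_0\|_{C^{m+\nu'}}\le Ct^\varepsilon\|u_0\|_{C^{m+\nu}}$ for $t\le T$. This proves the last assertion. ∎

**Proof of (D).** Integrating (1) gives $I^{1-\alpha}u=I^1Au$. Applying $I^\alpha$ and differentiating, we get $u=I^\alpha Au$ on $[0,T]$.

Let $w=Au$ for $t\le T$ and $w=0$ afterwards. Then $I^\alpha w$ is bounded on $(0,\infty)\times\mathbb R^n$. For $\operatorname{Re}p\ge\omega+1$, put

$$
v_p=\int_0^Te^{-pt}u(t)\,dt,\qquad g_p=\int_T^\infty e^{-pt}I^\alpha w(t)\,dt.
$$

The Laplace transform of $I^\alpha w$ equals both $p^{-\alpha}Av_p$ and $v_p+g_p$. Hence $(p^\alpha-A)v_p=-p^\alpha g_p$. Proposition 5(c) and (a) now give

$$
\sup|v_p|\lesssim\sup|g_p|\le Ce^{-T\operatorname{Re}p}.
$$

For each $x$, the entire function $\int_0^Te^{p(T-t)}u(t,x)\,dt$ is thus bounded for $\operatorname{Re}p\ge\omega+1$. It is plainly bounded in the remaining half-plane, and it tends to zero as $p\to-\infty$. By Liouville's theorem it vanishes. Hence $u=0$. ∎

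## 6. Comparison with the printed statements

This section is not needed for the proof. Formula numbers of the form (2.x) refer to the arXiv version of [1].

The estimates (2.10)–(2.22) are part (A), written separately for $r\ge\tau$ and $r\le\tau$. For the remainders, use

$$
B_{d'}\lesssim\tau^{\,j-d'}r^{-j}e^{-\sigma\rho/2}\qquad\text{if }j\ge\max(d',0)\text{ and }(d',j)\ne(0,0).
$$

Part (B) gives the printed bounds with the following choices.

| Estimate in [1] | $d'$ | $j$ |
|---|---|---|
| (2.26) | $d-\gamma$ | $n-\gamma+\gamma_0$ |
| (2.27) | $d-\gamma$ | $n-\gamma$ |
| (2.28) | $d-\gamma$ | $d-\gamma+\gamma_0$ |
| (2.29) | $d-\gamma$ | $d-\gamma+2\gamma_0$ |
| (2.30), (2.31) | $n-\gamma'$ | $n-\mu_2$, where $0<\mu_2<\gamma'$ |

The first row improves (2.26) by a factor $\tau^{2\gamma_0}$. The last row gives $\mu_1=\alpha(\gamma'-\mu_2)/m>0$. The condition on $j$ can fail only in (2.28) and (2.29), when $d=0$ and $j<0$. This is the first of three necessary corrections.

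**1. The case $d=0$, $j<0$.** Here the printed bounds would force the remainders to vanish as $x\to\xi$. Take $n=m=2$, $N=1$, $\beta=0$ and $A=\Delta+1$. By Proposition 5(c), $R$ is the usual resolvent. As $x\to\xi$,

$$
V\to\frac1{4\pi^2}\int\Big(\frac1{\lambda-1+|\eta|^2}-\frac1{\lambda+|\eta|^2}\Big)d\eta=\frac1{4\pi}\sum_{k\ge1}\frac{\lambda^{-k}}k.
$$

Since $\mathcal L^{-1}[p^{-a}]>0$ for $a>0$, both $V_Z$ and $V_Y$ have positive limits. The correct bounds are those of (B), namely $Ct^{-\alpha}\tau^\gamma e^{-\sigma\rho}$ and $Ct^{-1}\tau^\gamma e^{-\sigma\rho}$. They agree with the two-dimensional bounds in [2].

**2. Regularity up to $t=0$.** Theorem 2(b) of [1] asserts bounded Hölder derivatives up to order $m$, uniformly on $[0,T]$, for Hölder $u_0$. That conclusion forces $u_0\in C^{m+\nu}$ for some $\nu>0$, so it fails for $u_0=\min(|x|,1)$. Part (C) proves it under exactly this necessary condition. For all other Hölder data, (C) proves it on every interval $[t_0,T]$ with $t_0>0$.

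**3. The definition of a classical solution.** In [1], $I^{1-\alpha}u$ is required to be $C^1$ on the closed interval $[0,T]$. This fails already for $u\equiv1$, since $I^{1-\alpha}1=t^{1-\alpha}/\Gamma(2-\alpha)$. We require it for $t>0$, as [2] does.
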